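# Geometry of the Component Graph of the Uniform Spanning Forest: Rigidity in Dimensions 9, 10, 11, …

Claude

*Autonomous unpublished manuscript*

**Abstract.** The component graph of the uniform spanning forest (USF) has a vertex for each tree, and joins two trees if they come within distance $r$. We prove that on every transitive graph of polynomial growth of degree $d\ge 9$, and for every $r\ge1$, this graph a.s. has no nontrivial automorphism. We also prove that it is isomorphic to any given graph with probability zero. This confirms a conjecture of Hutchcroft and Peres (2019). Their companion conjecture, that the first-order theory of the component graph depends only on $d$, is shown to fail for every $d\ge13$. The proof uses stochastic dimension to arrange the trees in canonical finite layers.

## 1. Introduction

Let $G=(V,E)$ be a connected, locally finite, vertex-transitive simple graph. It is **$d$-dimensional** if its balls of radius $n$ have volume of order $n^d$. The **uniform spanning forest** (USF) $F$ of $G$ is the weak limit of uniform spanning trees of large finite subgraphs, with the exterior glued to one vertex. See Benjamini, Lyons, Peres and Schramm (2001), cited below as BLPS. Write $T(x)$ for the tree containing $x$. For $r\ge1$, the **component graph** $\mathcal C_r$ has the trees of $F$ as its vertices, and two distinct trees are adjacent if their distance in $G$ is at most $r$.

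Pemantle (1991) showed that the USF of $\mathbb Z^d$ is connected exactly when $d\le4$. Benjamini, Kesten, Peres and Schramm (2004), cited below as BKPS, proved that $\mathcal C_1$ has diameter $\lfloor (d-1)/4\rfloor$. Thus for $d\le8$ the component graph is complete: it is not random, and every permutation of the trees is an automorphism.

For $d\ge9$, Hutchcroft and Peres (2019) determined which finite graphs can be attached to every tuple of vertices of $\mathcal C_r$. The answer depends on $d$, but not on $G$ or $r$. They closed with two conjectures about $\mathcal C_r$ as an abstract graph (Section 6.2 of their paper). The first is that for $d\ge9$ it has no symmetries and no deterministic isomorphism type. We prove this, in a somewhat stronger form.

**Theorem 1.1.** *Let $G$ be a $d$-dimensional transitive graph with $d\ge9$, and let $r\ge1$.*

*(i) Almost surely, $\mathcal C_r$ has no nontrivial automorphism. Moreover, a.s. every isomorphism between two induced subgraphs of $\mathcal C_r$, each omitting finitely many vertices, is an identity map.*

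*(ii) For every countable graph $H$, the probability that $\mathcal C_r$ is isomorphic to $H$ is zero.*

In particular, the component graphs of two independent forests are a.s. not isomorphic. By contrast, the countable random graph of Erdős and Rényi (1963) has a deterministic isomorphism type and many automorphisms.

The second conjecture is that the first-order sentences satisfied by $\mathcal C_r$ depend only on $d$. This is false, and the sentence "every edge lies in a triangle" shows it.

**Theorem 1.2.** *Let $d\ge13$. The following hold almost surely.*

*(i) For the nearest-neighbor lattice $\mathbb Z^d$, some edge of $\mathcal C_1$ lies in no triangle.*

*(ii) For the same lattice and every $r\ge2$, every edge of $\mathcal C_r$ lies in a triangle. The same is true of $\mathcal C_1$ for the Cayley graph of $\mathbb Z^d$ with generators $\{z: 0<\|z\|_1\le2\}$.*

We do not decide whether the second conjecture holds when restricted to $9\le d\le12$.

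Here is an outline of the proof of Theorem 1.1. In finite random graphs, vertices can be told apart by counting neighbors in canonically defined sets; see Babai, Erdős and Selkow (1980) and Bollobás (1982). In $\mathcal C_r$ all degrees are infinite and the diameter is finite, so it is not clear what to count.

The stochastic dimension of BKPS supplies the finite sets. A tree has dimension $4$, and the vertices whose tree touches a given tree form a set of dimension $8$. Intersecting $m$ such sets should leave dimension $d-m(d-8)$. When this is less than $4$, there is no room for a whole tree at large scales. We accordingly fix

$$m:=\Big\lfloor\frac{d-4}{d-8}\Big\rfloor+1,$$

and prove that any $m$ trees have finitely many common neighbors.

Now start from a finite set of trees, and repeatedly add every tree with at least $m$ neighbors among those already chosen. This produces finite layers that every isomorphism respects. Closures of this kind were used for sparse random graphs by Shelah and Spencer (1988). An isoperimetric argument shows that the layers exhaust the graph if the initial set is large enough.

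Finally, we show that each tree has infinitely many *switches*. These are local, measure-preserving changes of the forest, each of which toggles exactly one edge of $\mathcal C_r$. The numbers of neighbors of a tree in the successive layers thus depend on infinitely many fair coins. These numbers a.s. differ from any prescribed sequence, and from the corresponding numbers for any other tree.

Section 2 collects the facts about the USF that we need. Sections 3 and 4 construct the layers, and Section 5 constructs the switches. Both theorems are proved in Section 6, and Section 7 contains remarks and questions.

## 2. Relevant USF properties

From now on $G$ is $d$-dimensional with $d\ge9$. We fix $r\ge1$ and a vertex $o$.

**Notation.** We write $\phi\lesssim\psi$ if $\phi\le C\psi$, where $C$ may depend on $G$, on $r$, and on other parameters held fixed. Set $\langle xy\rangle:=1+\operatorname{dist}(x,y)$. Let $B(D,n)$ be the set of vertices within distance $n$ of $D$, and put $B_R:=B(o,R)$. Radii are integers. Trees are identified with their vertex sets.

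We use the following known facts.

**(F1)** Almost surely, $F$ has infinitely many trees, and each is infinite and has one end (BLPS; Lyons, Morris and Schramm (2008)). Orient each tree toward its end. Every vertex $x$ then has one outgoing edge, and following these edges gives the **ray** from $x$. The **past** of a set $Z$ consists of the vertices whose ray meets $Z$; it is finite if $Z$ is finite. By Wilson's method (BLPS, Theorem 5.1), the ray from $x$ is distributed as the loop-erasure of simple random walk from $x$.

**(F2)** The transition probabilities of simple random walk satisfy $p_n(x,y)\lesssim n^{-d/2}\exp(-c\operatorname{dist}(x,y)^2/n)$ for some $c>0$ (Hebisch and Saloff-Coste (1993); Woess (2000), Section 14).

**(F3)** Since $G$ is amenable, it obeys the mass-transport principle: $\sum_y f(o,y)=\sum_y f(y,o)$ for every $f\ge0$ that is invariant under the diagonal action of $\operatorname{Aut}(G)$ (Lyons and Peres (2016), Chapter 8).

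**(F4)** Every $\operatorname{Aut}(G)$-invariant event has probability $0$ or $1$, by tail triviality (BLPS, Theorem 8.3). Moreover, consider a Borel property of the pair $(F,x)$ that is invariant under $\operatorname{Aut}(G)$ and under moving $x$ within its tree. Then a.s. either all trees have this property or none does (Hutchcroft and Nachmias (2017), Theorem 1.9).

We shall also modify the forest locally. The next two statements are forms of the spatial Markov property, and are close to the update-tolerance of Hutchcroft (2016).

For finite $D\subset V$, let $E(D)$ be the set of edges with at least one endpoint in $D$. Let $\mathcal T(D)$ be the family of subsets of $E(D)$ that become spanning trees when $V\setminus D$ is glued to one vertex.

**Lemma 2.1.** *Let $\pi$ be a permutation of $\mathcal T(D)$. For $\omega\subset E$, define $\Phi(\omega)$ by replacing $\omega\cap E(D)$ with $\pi(\omega\cap E(D))$ if $\omega\cap E(D)\in\mathcal T(D)$, and by leaving $\omega$ unchanged otherwise. Then $\Phi(F)$ has the same law as $F$.*

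*Proof.* Consider a finite approximation of $G$, with glued exterior, that contains $B(D,1)$. Let $\omega$ be a spanning tree of it with $\omega\cap E(D)\in\mathcal T(D)$. Each component of $\omega$ restricted to $D$ is attached to the rest by exactly one edge. Hence $\omega\setminus E(D)$ is a spanning tree of the vertices outside $D$, and adding any member of $\mathcal T(D)$ to it gives a spanning tree. So $\Phi$ permutes the spanning trees. Since $\Phi$ is continuous, the invariance passes to the weak limit. ∎

A **rerouting** of $F$ is a forest obtained by changing the outgoing edges of finitely many vertices, without creating an oriented cycle (of length two or more).

**Corollary 2.2.** *Let $\mathcal P$ be a Borel set of subgraphs. If with positive probability some rerouting of $F$ lies in $\mathcal P$, then $\mathbf P[F\in\mathcal P]>0$.*

*Proof.* Let $F'$ be a rerouting, and let $D$ be the past in $F$ of the altered vertices. No edge of $F$ or $F'$ points from $V\setminus D$ into $D$. In each forest, the edges in $E(D)$ are therefore the outgoing edges of the vertices of $D$, and following them leads out of $D$. Thus $F\cap E(D)$ and $F'\cap E(D)$ both belong to $\mathcal T(D)$, and $F'=\Phi(F)$ for a map as in Lemma 2.1. There are only countably many such maps. ∎

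## 3. Stochastic dimension and common neighbors

**Definition 3.1** (BKPS). The **spread** of a tuple $(x_1,\dots,x_n)$ of vertices is

$$\langle x_1\dots x_n\rangle:=\min_\tau\prod_{\{i,j\}\in\tau}\langle x_ix_j\rangle ,$$

where $\tau$ ranges over the trees on $\{1,\dots,n\}$.

Two estimates express that the USF has stochastic dimension $4$ and that dimensions add under composition. First, for tuples $\mathbf x^1,\dots,\mathbf x^k$ of bounded length,

$$\mathbf P\big[\text{each }\mathbf x^i\text{ lies in one tree, and these }k\text{ trees are distinct}\big]\lesssim\prod_{i=1}^k\langle\mathbf x^i\rangle^{4-d}.\tag{3.1}$$

For $k=1$ this is Theorem 4.3 of BKPS. The general statement, for transitive graphs, is in Section 2.4 of Hutchcroft and Peres (2019). Repeated entries are harmless, since the spread of a tuple is at most that of its list of distinct entries. Second, by Lemma 2.10 of BKPS, whose proof uses only the volume growth,

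$$\sum_{z\in V}\langle yz\rangle^{4-d}\langle oz\rangle^{-a}\lesssim\langle oy\rangle^{4-a}\qquad(4<a<d).\tag{3.2}$$

We begin with the contacts between two trees. Part (i) below goes back to BKPS. Related contact counts appear in Li, Liu and Peres (2026).

**Lemma 3.2.** *The following hold almost surely.*

*(i) For any distinct trees $S,T$ and any $k$, only finitely many pairs $y\in S$, $z\in T$ satisfy $\operatorname{dist}(y,z)\le k$.*

*(ii) For all large $R$, any two distinct trees are joined by at most $R^{1/16}$ edges of $G$ inside $B_R$.*

*Proof.* (i) Fix $x,x'$. By (3.1), the expected number of such pairs for $T(x)$ and $T(x')$, on the event that these trees differ, is $\lesssim\sum_y\langle xy\rangle^{4-d}\langle x'y\rangle^{4-d}$. This is finite because $2d-8>d$.

(ii) For neighbors $u_0,v_0$, let $g(u_0,v_0)$ be the number of edges between $T(u_0)$ and $T(v_0)$ if these trees differ, and $0$ otherwise. If $u_i$ is adjacent to $v_i$ for each $i$, then $\langle v_0\dots v_q\rangle\ge3^{-q}\langle u_0\dots u_q\rangle$. Hence (3.1) gives, for every integer $q\ge1$,

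$$\mathbf E\,g(u_0,v_0)^q\lesssim\sum_\tau\sum_{u_1,\dots,u_q}\prod_{\{i,j\}\in\tau}\langle u_iu_j\rangle^{8-2d}=\sum_\tau\Big(\sum_z\langle oz\rangle^{8-2d}\Big)^q<\infty ,$$

where $\tau$ ranges over the trees on $\{0,\dots,q\}$. Take $q=16(d+2)$. The probability that $g>R^{1/16}$ on some edge of $B_R$ is then $\lesssim R^{-2}$, and Borel–Cantelli applies. ∎

**Proposition 3.3.** *Almost surely, any $m$ distinct trees have only finitely many common neighbors in $\mathcal C_r$.*

*Proof.* Fix $x_1,\dots,x_m$, and let constants depend on these vertices. Let $\Xi$ count the tuples $(y_i,z_i)_{i\le m}$ with the following properties: $y_i\in T(x_i)$ and $\operatorname{dist}(y_i,z_i)\le r$ for each $i$; all the $z_i$ lie in one tree; and this tree and $T(x_1),\dots,T(x_m)$ are $m+1$ distinct trees. When the $T(x_i)$ are distinct, they have at most $\Xi$ common neighbors. By (3.1),

$$\mathbf E\,\Xi\lesssim\sum_\tau\sum_{y_1,\dots,y_m}\ \prod_{i=1}^m\langle oy_i\rangle^{4-d}\prod_{\{i,j\}\in\tau}\langle y_iy_j\rangle^{4-d}.\tag{3.3}$$

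For a rooted tree $\tau$ with any number $j$ of vertices, let $f_\tau(y)$ denote the analogous inner sum with the root variable fixed at $y$. We claim that

$$f_\tau(y)\lesssim\langle oy\rangle^{-4-b_j},\qquad b_j:=\min\{j(d-8),\,d-\tfrac72\}.$$

This is clear for $j=1$. Otherwise, let $\tau_1,\dots,\tau_k$ be the subtrees of the children of the root, with sizes $j_1,\dots,j_k$. Put $c_i:=\min\{j_i(d-8),\,d-\frac92\}\le b_{j_i}$. Induction and (3.2), with $a=4+c_i$, give

$$f_\tau(y)=\langle oy\rangle^{4-d}\prod_{i=1}^k\sum_z\langle yz\rangle^{4-d}f_{\tau_i}(z)\lesssim\langle oy\rangle^{-4-(d-8)-\sum_ic_i}.$$

If some $c_i$ equals $d-\frac92$, then $d-8+\sum_i c_i\ge d-\frac72$. If none does, then $d-8+\sum_i c_i=j(d-8)$. This proves the claim.

By the choice of $m$ we have $4+b_m>d$. Hence (3.3) is finite. ∎

## 4. Generating sets

**Definition 4.1** (Layers and profiles). Let $H$ be a countable graph, and let $\mathcal U,\mathcal K$ be finite sets of its vertices. Put $\mathcal K_0:=\mathcal K\setminus\mathcal U$ and

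$$\mathcal K_{n+1}:=\mathcal K_n\cup\{v\notin\mathcal U: v\text{ has at least }m\text{ neighbors in }\mathcal K_n\}.$$

We say that $\mathcal K$ **generates** $H-\mathcal U$ if every vertex outside $\mathcal U$ lies in some $\mathcal K_n$. The **profile** of a vertex $t\in\mathcal U$ with respect to $(\mathcal U,\mathcal K)$ is the sequence $(a_n)_{n\ge0}$, where $a_n$ is the number of neighbors of $t$ in $\mathcal K_n$.

The layers $\mathcal K_n$ do not depend on the edges incident to $\mathcal U$. In $\mathcal C_r$ they are a.s. finite, by Proposition 3.3. This section is devoted to the following statement.

**Proposition 4.2.** *Almost surely, for every finite set $\mathcal U$ of trees:*

*(i) some finite set generates $\mathcal C_r-\mathcal U$;*

*(ii) $\mathcal C_1-\mathcal U$ is connected.*

We need a crude lower bound on the volume of all trees at once. On $\mathbb Z^d$, much sharper bounds are due to Barlow and Járai (2019).

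**Lemma 4.3.** *Almost surely, for all large $R$, every tree that meets $B_R$ has at least $R^{9/8}$ vertices in $B_{2R}$.*

*Proof.* Let $X$ be simple random walk from $x$, and let $\gamma$ be its loop-erasure. Put $M:=\lceil R^{9/8}\rceil$. By (F1) and Borel–Cantelli, it suffices to show that

$$\mathbf P\big[\gamma_j\notin B(x,R)\text{ for some }j\le M\big]\lesssim R^{-d-2}.\tag{4.1}$$

We have $\gamma_i=X(t_i)$, where $t_0=0$ and $t_{i+1}-1$ is the time of the last visit of $X$ to $X(t_i)$. Call the closed walk $X[t_i,t_{i+1}-1]$ *long* if its duration exceeds $R^{1/2}$.

Suppose that $\gamma_j\notin B(x,R)$ with $j\le M$, and delete the long loops from $X[0,t_j]$. What remains is a sequence of pieces, each starting where the previous one ends. Each piece has duration at most $n:=\lceil M(R^{1/2}+1)\rceil\lesssim R^{13/8}$.

Fix $k:=8(d+2)$. Either at least $k$ long loops were deleted, or for some $i<k$ the piece following the first $i$ long loops has displacement greater than $R/k$. Sum over the durations of the pieces and loops involved, and use the Markov property. The probability in (4.1) is at most

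$$\theta^k+\sum_{i<k}\theta^i\sum_{a\le n}\mathbf P\big[\operatorname{dist}(X_0,X_a)>R/k\big],\qquad\text{where }\ \theta:=(n+1)\sum_{s>R^{1/2}}p_s(o,o).$$

Since $d\ge9$, (F2) gives $\theta\lesssim R^{13/8-7/4}=R^{-1/8}$. It also shows that the second term is $\lesssim\exp(-c'R^{3/8})$ for some $c'>0$. This proves (4.1). ∎

The next inequality is standard path counting, as in Coulhon and Saloff-Coste (1993). Let $\partial_RA$ be the number of edges inside $B_R$ between $A$ and $V\setminus A$.

**Lemma 4.4.** *For every $A\subset V$ and $R\ge1$,*

$$|A\cap B_R|\,|B_R\setminus A|\le(2R+1)\,|B_{2R}|\,\partial_{2R}A .$$

*Proof.* Let $f(x,z)$ be the sum, over $y\in B(x,2R)$, of the probability that a uniformly chosen geodesic from $x$ to $y$ visits $z$. Then $\sum_zf(x,z)\le(2R+1)|B_{2R}|$. By (F3), $\sum_xf(x,z)$ obeys the same bound. A geodesic from $x\in A\cap B_R$ to $y\in B_R\setminus A$ stays in $B_{2R}$, so it visits a vertex $z\in A$ with a neighbor in $B_{2R}\setminus A$. There are at most $\partial_{2R}A$ such vertices. Summing $f(x,z)$ over them and over $x$ gives the inequality. ∎

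**Lemma 4.5.** *Almost surely, for every $k\ge1$ there is an $R_0$ with the following property. Let $\mathcal A$ be a set of trees, each of which has at most $k$ neighbors in $\mathcal C_1$ outside $\mathcal A$. If the trees of $\mathcal A$ cover at most half of $B_R$ for some $R\ge R_0$, then $\mathcal A$ is empty.*

*Proof.* Take $R_0$ so large that the conclusions of Lemmas 3.2(ii) and 4.3 hold for all $R\ge R_0$. Let $A$ be the union of the trees in $\mathcal A$, and put $h(R):=|A\cap B_R|$. Suppose that $R\ge R_0$ and $h(R)\le|B_R|/2$.

At most $h(8R)(4R)^{-9/8}$ trees of $\mathcal A$ meet $B_{4R}$. Each contributes at most $k(4R)^{1/16}$ to $\partial_{4R}A$. Apply Lemma 4.4 with radius $2R$, noting that $|B_{2R}\setminus A|\ge|B_R|/2$. We obtain

$$h(2R)\le CkR^{-1/16}\,h(8R),\tag{4.2}$$

where $C$ depends only on $G$.

Increase $R_0$ so that $\varepsilon:=CkR_0^{-1/16}$ satisfies $\varepsilon\le4^{-d-1}$ and $\varepsilon|B_{8R}|\le|B_{2R}|/2$ for all $R\ge1$. Then (4.2) gives $h(2R)\le|B_{2R}|/2$, so the argument can be repeated with $2R$ in place of $R$. Consequently,

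$$h(2^jR)\le4^{-d-1}h(2^{j+2}R)\qquad\text{for all }j\ge1 .$$

Iterating $i$ times gives $h(2^jR)\le4^{-(d+1)i}|B_{2^{j+2i}R}|$, which tends to $0$ as $i\to\infty$. Hence $h(2^jR)=0$ for all $j$. ∎

*Proof of Proposition 4.2.* Take $R_0$ from Lemma 4.5 with $k=m+|\mathcal U|$.

(i) Let $\mathcal K$ be the set of trees meeting $B_{R_0}$. Let $\mathcal A$ be the set of trees outside $\mathcal U\cup\bigcup_n\mathcal K_n$, where the layers are formed in $\mathcal C_r$. A member of $\mathcal A$ has fewer than $m$ neighbors in $\bigcup_n\mathcal K_n$, and hence at most $k$ neighbors outside $\mathcal A$. The same is then true in the subgraph $\mathcal C_1$. No member of $\mathcal A$ meets $B_{R_0}$, so $\mathcal A$ is empty.

(ii) Split the trees outside $\mathcal U$ into two sets with no edge of $\mathcal C_1$ between them. Both sets satisfy the neighbor condition of Lemma 4.5. One of them covers at most half of $B_{R_0}$, and is therefore empty. ∎

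## 5. Switches

A **slot** is a triple $s=(D,e,e')$, where $D\subset V$ is finite and connected, and $e,e'$ are distinct edges with exactly one endpoint in $D$. Denote their endpoints outside $D$ by $u$ and $w$, respectively.

The slot is **on** in $F$ if $F\cap E(D)$ consists of a spanning tree of $D$ together with $e$. It is **off** if the same holds with $e'$, and **free** if it is on or off. The **flip** $\sigma_s$ exchanges $e$ and $e'$ if $s$ is free, and does nothing otherwise.

By Lemma 2.1, flips preserve the law of $F$. Flipping a free slot moves $D$ between the trees of $u$ and $w$, and leaves every other vertex in its tree.

**Definition 5.1.** Let $\ell\ge0$ and $L\ge r$ be integers. A free slot $s$ with $\operatorname{diam}D\le\ell$ is an **$(\ell,L)$-switch** if $F-D$ has three distinct components $T\ni u$, $W\ni w$ and $S$ such that:

* **(S1)** $B(D,r)\subset D\cup S\cup T\cup W$, and $\operatorname{dist}(S,D)\le r<\operatorname{dist}(S,T)$;
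* **(S2)** an edge of $G$ inside $B(D,L)$ joins $S$ to $W$;
* **(S3)** if $y\in S$, $z\in T$ and $\operatorname{dist}(y,z)\le r+2\ell+2$, then $y,z\in B(D,L)$.

The tree $T(u)$ is the **owner** of the switch, and $S$ is its **partner**.

**Lemma 5.2.** *There are deterministic $\ell,L$ such that a.s. every tree owns infinitely many $(\ell,L)$-switches.*

*Proof.* We first show that a.s. some rerouting of $F$ has a switch. Choose trees $S,T$ that are adjacent in $\mathcal C_r$. By Lemma 3.2(i), the nonempty set

$$Q:=\{z\in T:\operatorname{dist}(z,S)\le r\}$$

is finite.

By Proposition 4.2(ii), $\mathcal C_1-\{S\}$ is connected. Hence some edge $e'$ of $G$ joins a vertex $a'\in T$ to a vertex $w\notin S\cup T$. Likewise, $S$ has a neighbor $w_1\notin S\cup T$. Since $T$ has one end, there is a vertex $a\in T$ whose past $D$ contains $Q\cup\{a'\}$. Let $e$ be the outgoing edge of $a$. The slot $s=(D,e,e')$ is on.

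By Proposition 4.2(ii) again, $V\setminus(S\cup T)$ is connected in $G$. Choose a finite connected set $Z\subset V\setminus(S\cup T)$ that contains $w$, $w_1$ and $B(D,r)\setminus(S\cup T)$. Choose $z\in Z$ whose ray does not return to $Z$. Redirect the other vertices of $Z$ toward $z$ along a spanning tree of $Z$.

This is a rerouting. It leaves $S$ and $T$ unchanged, and it places all of $Z$ in one tree $W$. The components $S$, $T\setminus D$ and $W$ satisfy (S1). With $\ell=\operatorname{diam}D$ and $L$ large, they satisfy (S2) because $w_1\in W$, and (S3) by Lemma 3.2(i).

Corollary 2.2 now gives deterministic $\ell,L$ for which $F$ has an $(\ell,L)$-switch with positive probability.

Almost surely, no tree owns a finite nonzero number of these switches. Otherwise, let each vertex of such a tree divide unit mass equally among the vertices $u$ of those switches. Some vertex would receive infinite mass with positive probability, contradicting (F3).

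Thus with positive probability some tree owns infinitely many $(\ell,L)$-switches. By (F4), a.s. all trees do. ∎

Fix these $\ell$ and $L$, and call an $(\ell,L)$-switch simply a switch. A family $\Sigma$ of slots is **separated** if their sets have diameter at most $\ell$ and are at mutual distance greater than $L+1$. Flips in a separated family commute, and they do not affect which of its slots are free.

The **orbit** of a forest consists of all forests obtained from it by finitely many flips in $\Sigma$. We identify trees of two forests in an orbit when they differ in finitely many vertices. All component graphs in an orbit then have the same vertex set.

**Lemma 5.3.** *Let $\Sigma$ be separated, and let $s\in\Sigma$ be a switch of a forest $F_1$, with owner $T$ and partner $S$. For every $F_2$ in the orbit of $F_1$, the graphs $\mathcal C_r$ of $F_2$ and of $\sigma_sF_2$ differ exactly in the edge $\{S,T\}$. This edge is present if and only if $s$ is on.*

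*Proof.* Let $S_i,T_i,W_i$ be the three relevant components of $F_i-D$. No other slot of $\Sigma$ meets $B(D,L)$. So (S2), the inclusion in (S1), and the bound $\operatorname{dist}(S_2,D)\le r$ hold for $F_2$. We check that also $\operatorname{dist}(S_2,T_2)>r$.

Suppose that $y\in S_2$ and $z\in T_2$ are within distance $r$. Call the set of a slot other than $s$ *moved* if the slot has different states in $F_1$ and $F_2$. If $y$ lies in a moved set, let $y'$ be the outer endpoint of the edge attaching that set in $F_2$. Otherwise let $y':=y$. Define $z'$ in the same way.

Then $y'\in S_1$, $z'\in T_1$ and $\operatorname{dist}(y',z')\le r+2\ell+2$. By (S3), $y',z'\in B(D,L)$. No moved set is adjacent to $B(D,L)$, so $y=y'$ and $z=z'$. This contradicts (S1) for $F_1$.

Now flip $s$ in $F_2$. Only the trees $S,T,W$ come within distance $r$ of $D$, so only edges among these three can change. The trees $T$ and $W$ are adjacent in both states, through $e$ or $e'$. The trees $S$ and $W$ are adjacent in both states, by (S2). Finally, $S$ and $T$ are adjacent exactly when $D$ belongs to $T$. ∎

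## 6. Proofs of main results

Theorem 1.1 follows from an anti-concentration property of profiles. For finite sets $U,K\subset V$, let $\mathcal U,\mathcal K$ denote the sets of trees that meet them.

**Proposition 6.1.** *Fix finite $U,K\subset V$ and $x\in U$. Let $(a_n)$ be the profile of $T(x)$ in $\mathcal C_r$ with respect to $(\mathcal U,\mathcal K)$. Let $\mathcal G$ be the event that $\mathcal K$ generates $\mathcal C_r-\mathcal U$.*

*(i) For every deterministic sequence $(b_n)$,*

$$\mathbf P[\mathcal G,\ a_n=b_n\text{ for all }n]=0 .$$

*(ii) Fix also finite $U',K'\subset V$ and a vertex $x'$, with $x,x'\in U'$. Let $(b_n)$ be the profile of $T(x')$ with respect to $(\mathcal U',\mathcal K')$. Then*

$$\mathbf P[\mathcal G,\ T(x)\ne T(x'),\ a_n=b_n\text{ for all }n]=0 .$$

*Proof.* Let $\mathcal E$ be the event in question. In case (i), set $U'=K'=\emptyset$. After discarding a flip-invariant null set, we may assume that (F1), Lemma 3.2, Proposition 3.3 and Lemma 5.2 hold for $F$ and for all its images under finitely many flips.

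Consider the slots whose sets have diameter at most $\ell$ and avoid $U\cup K\cup U'\cup K'$. Each is within distance $L+1$ of a bounded number of others. They can therefore be partitioned into finitely many separated families. For such a family $\Sigma$, let $J_\Sigma$ be the set of $s\in\Sigma$ with the following property: in some forest of the orbit of $F$, the slot $s$ is a switch with owner $T(x)$ and with partner outside $\mathcal U$. The set $J_\Sigma$ is constant on orbits.

By Lemma 5.2, $T(x)$ owns infinitely many switches in $F$. By Lemma 3.2(i), only finitely many of them have their partner in $\mathcal U$. Hence $J_\Sigma$ is infinite for at least one $\Sigma$. It thus suffices to prove that, for each $\Sigma$ and each $N$,

$$\mathbf P\big[\mathcal E,\ |J_\Sigma|\ge N\big]\le2^{-N}\binom N{\lfloor N/2\rfloor},\tag{6.1}$$

since the right-hand side tends to $0$.

Enumerate $\Sigma$, and let $A$ be the event that the first $N$ members of $J_\Sigma$ are given slots $s_1,\dots,s_N$. Flipping these slots preserves $A$ and the law of $F$, and it partitions $A$ into classes of $2^N$ forests. Consider a class that meets $\mathcal E$.

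By Lemma 5.3, $s_i$ controls one edge $\{T(x),S_i\}$, where $S_i\notin\mathcal U$, and nothing else. The $S_i$ are distinct, because each of these edges is present exactly when its own slot is on.

Since $T(x)\in\mathcal U$, the layers $\mathcal K_n$ are constant on the class. They are finite, and they exhaust the trees outside $\mathcal U$. Choose $n$ with $S_1,\dots,S_N\in\mathcal K_n$. On the class,

$$a_n=\text{constant}+\#\{i:s_i\text{ is on}\}.$$

On the other hand, $b_n$ is constant on the class. In case (i) this is trivial. In case (ii), the layers $\mathcal K'_n$ are constant and exclude $T(x)$, because $T(x)\in\mathcal U'$. Since $T(x')\ne T(x)$, no edge between $T(x')$ and $\mathcal K'_n$ is toggled.

So the equality $a_n=b_n$ fixes the number of slots that are on. At most $\binom N{\lfloor N/2\rfloor}$ forests of the class therefore lie in $\mathcal E$. Averaging over the flips, and then summing over $s_1,\dots,s_N$, gives (6.1). ∎

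*Proof of Theorem 1.1.* (i) Let $\varphi:\mathcal C_r-\mathcal U_0\to\mathcal C_r-\mathcal U_0'$ be an isomorphism, where $\mathcal U_0$ and $\mathcal U_0'$ are finite. Suppose that $\varphi(T)\ne T$ for some tree $T$. Put

$$\mathcal U:=\mathcal U_0\cup\{T\}\cup\varphi^{-1}(\{T\}),\qquad\mathcal U':=\mathcal U_0'\cup\{\varphi(T),T\}.$$

Then $\varphi$ maps $\mathcal C_r-\mathcal U$ isomorphically onto $\mathcal C_r-\mathcal U'$.

By Proposition 4.2(i), some finite set $\mathcal K$, disjoint from $\mathcal U$, generates $\mathcal C_r-\mathcal U$. Let $\mathcal K':=\varphi(\mathcal K)$. By induction, $\varphi(\mathcal K_n)=\mathcal K'_n$ for all $n$. Hence the profile of $T$ with respect to $(\mathcal U,\mathcal K)$ equals the profile of $\varphi(T)$ with respect to $(\mathcal U',\mathcal K')$.

Choose a vertex in each tree involved. We see that the event of Proposition 6.1(ii) occurs for some $(x,U,K,x',U',K')$. There are countably many such choices, and each event is null.

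(ii) The profiles in $H$, taken over all finite sets $\mathcal U,\mathcal K$ and all $t\in\mathcal U$, form a deterministic countable set of sequences. Suppose that $\mathcal C_r$ is isomorphic to $H$. Take $U=\{o\}$, and use Proposition 4.2(i) to choose $K$ for which $\mathcal G$ holds. The profile of $T(o)$ then belongs to that countable set. By Proposition 6.1(i) and a union bound over $K$ and the sequences, this has probability zero. ∎

*Proof of Theorem 1.2(ii).* We use a parity argument of the kind found in Timár (2013). In each case of the statement, every cycle of $G$ is a sum modulo $2$ of cycles of length at most $2r+1$. For the nearest-neighbor lattice, use unit squares. For the other Cayley graph, triangles replace each long edge by two unit edges, and each unit square is a sum of two triangles.

Suppose that $S$ and $T$ are adjacent in $\mathcal C_r$ and have no common neighbor. Then $\operatorname{dist}(S,T)=1$, since an interior vertex of a shortest path between them would belong to a common neighbor. So the set $\Gamma$ of edges of $G$ between $S$ and $T$ is nonempty. It is finite by Lemma 3.2(i).

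Consider a cycle of length at most $2r+1$ through an edge of $\Gamma$. All its vertices are within distance $r$ of both $S$ and $T$, and so they lie in $S\cup T$. The cycle therefore has an even number of edges in $\Gamma$. It follows that every cycle of $G$ does.

However, $G-\Gamma$ has only one infinite component, and that component contains both $S$ and $T$. So the endpoints of any edge of $\Gamma$ are joined by a simple path in $G-\Gamma$. This gives a cycle with exactly one edge in $\Gamma$, a contradiction. ∎

*Proof of Theorem 1.2(i).* We extend two distant trees along a line until they meet, and surround the two extensions by two different trees.

Let $N(x,y)$ be the distance between $T(x)$ and $T(y)$ in $\mathcal C_1$. Proposition 5.1 of BKPS states that

$$\mathbf P[N(x,y)\le k]\lesssim\langle xy\rangle^{4k+4-d}.\tag{6.2}$$

Write $z=(z_1,z_\perp)\in\mathbb Z\times\mathbb Z^{d-1}$, and let $z^*:=(1-z_1,z_\perp)$. For a large even $n$, put

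$$Z^-:=\{z:-2n<z_1\le0,\ \|z_\perp\|_1\le2\},\qquad Z^+:=(Z^-)^*,\qquad Z:=Z^-\cup Z^+ .$$

Let $x:=(-n,0)$ and $w:=(-n/2,0)$. Consider the following three conditions.

* **(a)** $N(x,x^*)\ge3$.
* **(b)** $N(x,z)\ge2$ for all $z\in Z^+$, and $N(x^*,z)\ge2$ for all $z\in Z^-$.
* **(c)** No tree contains two vertices of $Z$ whose first coordinates differ by at least $n/5$.

By (6.2), the probability that one of them fails is $\lesssim n^{12-d}+n^{9-d}+n^{6-d}$. Since $d\ge13$, we may fix $n$ so that all three hold with positive probability. We work on this event.

By (c), the trees $T:=T(x)$, $W:=T(w)$, $W':=T(w^*)$ and $S:=T(x^*)$ are distinct. For $v\in\{x,w,w^*,x^*\}$, let $\hat v$ be the last vertex of $Z$ on the ray from $v$. By (c), $|\hat v_1-v_1|<n/5$. In particular, $\hat v$ is not at an end of $Z$. It has a neighbor outside $Z$, so $\|\hat v_\perp\|_1=2$.

Let $P$ be a path that starts at $\hat x$, takes two steps to the first coordinate axis, and follows the axis to $(0,0)$. Let $P'$ be a similar path from $\widehat{x^*}$ to $(1,0)$. We record two facts.

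* The set $Z^-\setminus P$ contains $\hat w$ and is connected. Indeed, $\{y:1\le\|y\|_1\le2\}$ is connected in $\mathbb Z^{d-1}$, and $P$ leaves the axis in only one cross-section of $Z$.
* Every neighbor of $P\setminus\{\hat x\}$ lies in $Z^-\cup\{(1,0)\}$.

The corresponding facts hold for $P'$ and $Z^+$.

Reroute $F$ by directing $P$ toward $\hat x$, and directing $Z^-\setminus P$ toward $\hat w$ along a spanning tree. Treat $P'$ and $Z^+\setminus P'$ in the same way. The four vertices $\hat v$ keep their outgoing edges, so no cycle is created.

For a tree $Y$ of $F$, let $\tilde Y$ be the new tree with the same end. A vertex whose old ray avoids $Z$ stays in its tree. Any other vertex joins the new tree of the first vertex of $Z$ on its old ray. A ray from outside $Z$ can first meet $Z$ in $P$ only at $\hat x$, and in $P'$ only at $\widehat{x^*}$. Consequently:

* $\tilde T\subset T\cup P$ and $\tilde S\subset S\cup P'$.
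* $\tilde W$ is contained in the union of the trees of $F$ that meet $Z^-$, and likewise for $\tilde W'$ and $Z^+$.
* $\tilde Y\subset Y$ for every other tree $Y$.

The trees $\tilde T$ and $\tilde S$ are adjacent, through the edge from $(0,0)$ to $(1,0)$. We check that they have no common neighbor.

The neighbors of $P'\setminus\{\widehat{x^*}\}$ lie in $\tilde S\cup\tilde W'\cup\tilde T$. So if $\tilde W$ were adjacent to $\tilde S$, it would contain a neighbor of a vertex of $S$, contradicting (b). Symmetrically, $\tilde W'$ is not adjacent to $\tilde T$. If any other $\tilde Y$ were adjacent to both $\tilde T$ and $\tilde S$, then $Y$ would be adjacent to both $T$ and $S$, contradicting (a).

By Corollary 2.2, with positive probability $\mathcal C_1$ has an edge that lies in no triangle. This event is invariant, so by (F4) it has probability one. ∎

## 7. Further remarks and questions

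**Remark 7.1.** By (F4), every isomorphism-invariant Borel property of $\mathcal C_r$ has probability $0$ or $1$, and no such property of a vertex separates one tree from another. This is consistent with Theorem 1.1, because a profile depends on an auxiliary finite set that cannot be chosen canonically. In particular, two independent component graphs with the same $G$ and $r$ a.s. satisfy the same first-order sentences, although they are not isomorphic.

**Remark 7.2.** The threshold $(d-4)/(d-8)$ is the one found by Hutchcroft and Peres (2019). Their Theorem 1.2, applied to a star, shows that any $m-1$ trees have a common neighbor. When $9\le d\le12$ we have $m\ge3$, so every edge of $\mathcal C_r$ lies in a triangle, for all $G$ and $r$. Thus $13$ is the exact threshold for the sentence used in Theorem 1.2.

**Question 7.3.** For $9\le d\le12$, is the first-order theory of $\mathcal C_r$ determined by $d$?

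**Question 7.4.** For $d\ge9$, is the identity a.s. the only injective homomorphism from $\mathcal C_r$ to itself? Such a map sends layers into layers, but it need not preserve profiles.

**Question 7.5.** Let $G$ and $G'$ have the same dimension $d\ge9$. Suppose that their forests can be coupled so that the component graphs are isomorphic. Must $G$ and $G'$ have bi-Lipschitz equivalent asymptotic cones?
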